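\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}

\title{Normal Forms for Transnormal Systems and\\ Splitting Theorems in the Orbit-like Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
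\maketitle

\begin{abstract}
Lytchak and Wilking asked whether a transnormal submetry with smooth connected fibres is always a singular
foliation. We prove that the answer is positive if the slices are orbit decompositions of representations, or are
built from those by products and Clifford systems. For most representations a single slice along the leaf is
enough. As an application, every transnormal system with closed leaves of dimension at most four on a complete
manifold is a singular Riemannian foliation. For arbitrary slices the question remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Transnormal systems go back to Bolton \cite{Bolton}. They are partitions of a Riemannian manifold into
submanifolds, such that a geodesic which is orthogonal to one leaf is orthogonal to all leaves it meets. Molino's
singular Riemannian foliations \cite{Molino} satisfy one more axiom: the tangent spaces of the leaves are spanned by
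smooth vector fields. Their local theory starts from the flows of these vector fields, and it is an old problem
whether the extra axiom is redundant, see \cite{Wilking}. For closed leaves, this is the first of the open questions
of Lytchak and Wilking in \cite{LW}.

Smoothness is known for some transnormal systems which are derived from a given singular Riemannian foliation. The
main case is the partition by leaf closures, which was Molino's conjecture. Alexandrino and Radeschi proved it for
orbit-like foliations in \cite{AR1}, using the lifting theorem of Schwarz \cite{Schwarz}, and in general in
\cite{AR2}. Both proofs use the vector fields of the original foliation. Without any vector fields, Kapovitch and
Lytchak developed the metric theory in \cite{KL}, and the smoothness of the individual leaves is studied in
\cite{LW}.

In this paper we start from an arbitrary transnormal system with closed smooth leaves. It induces a transnormal
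system, the \emph{slice}, on each normal space of a leaf. We show that the system splits smoothly as a product near
the leaf, provided that the slices are orbit decompositions of compact groups. The same holds for a larger class of
slices, which includes the octonionic Hopf fibration, the isoparametric families of Ferus, Karcher and M\"unzner
and the composed foliations of Radeschi \cite{Rad14} over homogeneous ones (Theorem \ref{thm:splitI}). Under a
largeness condition on the representation, it suffices to know the slice at one point (Theorem
\ref{thm:splitII}). As far as we know, the question of \cite{LW} was open in these cases. We want to stress that we
do not settle it for arbitrary slices. Remark \ref{rem:missing} says what is missing.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:slices} we
contract a neighbourhood of a leaf along an Euler-like vector field, and obtain a smooth family of slices whose leaf
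spaces are canonically isometric. The normal form theorem of Section \ref{sec:normal} says that smoothness is
equivalent to these isometries being induced by linear maps. In Section \ref{sec:split} we combine this with a
lifting theorem of Mendes \cite{Mendes} and a theorem of Sierpi\'nski \cite{Sier} to get the splitting theorems.
Section \ref{sec:app} contains the application to leaves of small dimension, and an extension lemma for linear
vector fields is proved in the appendix.

\section{Preliminaries and Notation}\label{sec:prelim}

In this section we define the objects of the paper and record two elementary metric facts. Throughout, $M$ is a
connected complete Riemannian manifold with distance $d$, and smooth means $C^\infty$.

\begin{definition}
A \emph{closed transnormal system} $\F$ on $M$ is a partition into closed, connected, embedded smooth submanifolds
without boundary, the \emph{leaves}, such that a geodesic which is orthogonal to a leaf at one time is orthogonal to
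the leaves at all times.

We call $\F$ \emph{smooth at} $p$, if every vector tangent at $p$ to the leaf through $p$ is the value of a smooth
vector field on $M$ which is everywhere tangent to the leaves. If this holds for all $p$, then $\F$ is a
\emph{singular Riemannian foliation}.
\end{definition}

\begin{lemma}\label{lem:equi}
For any two leaves $L,L'$, the function $d(\cdot,L')$ is constant on $L$.
\end{lemma}

\begin{proof}
Let $L\neq L'$, let $c$ be a smooth curve in $L$ and put $h(t)=d(c(t),L')$. A shortest geodesic from $c(t)$ to $L'$
is orthogonal to $L'$, hence to $L$. The first variation formula gives $h(t+s)\leq h(t)+o(|s|)$. So the locally
Lipschitz function $h$ has derivative zero wherever it is differentiable.
\end{proof}

Hence the distance between leaves is a metric on the leaf space $M/\F$, and the projection is a \emph{submetry},
i.e.\ it maps balls onto balls of the same radius. Conversely, geodesics which are orthogonal to one fibre of a
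submetry are orthogonal to all of them, provided that all fibres are manifolds without boundary, see \cite{KL} and
\cite[Section 1.3]{LW}. So closed transnormal systems are exactly the transnormal submetries with smooth connected
fibres.

We write $\nu L$ for the normal bundle of a leaf $L$. We say that $L$ \emph{has reach $\geq r$ at} $q\in L$, if
$d(\exp(r\xi),L)=r$ for all unit vectors $\xi\in\nu_qL$. Since $L$ is closed and embedded, this holds for some $r>0$
depending on $q$.

\begin{lemma}\label{lem:reach}
If a leaf has reach $\geq r$ at one point, then it has reach $\geq r$ at every point.
\end{lemma}

\begin{proof}
Let $L$ have reach $\geq r$ at $q$, and let $\xi'$ be a unit normal vector at $q'\in L$. Choose $0<t<r$ with
$d(\exp(t\xi'),L)=t$, and let $L_t$ be the leaf through $\exp(t\xi')$. By Lemma \ref{lem:equi}, a shortest geodesic
from $q$ to $L_t$ has length $t$ and is orthogonal to $L$. Let $\xi$ be its initial direction and $L_r$ the leaf
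through $\exp(r\xi)$. Then $d(L,L_r)=r$ and $d(L_t,L_r)\leq r-t$.

Follow the geodesic in direction $\xi'$ for time $t$, and then a shortest geodesic to $L_r$. This curve has length
at most $r$, so it is minimizing and therefore unbroken. Thus $\exp(r\xi')\in L_r$.
\end{proof}

\section{Tubular Neighbourhoods and Slices}\label{sec:slices}

We now describe $\F$ near a fixed leaf $L$. For singular Riemannian foliations the statements of this section are
classical \cite{Molino}, and their metric content belongs to the theory of \cite{KL}. We give proofs, because no
vector fields tangent to the leaves may be used.

\subsection{Homotheties}

Let $\pi\colon E=\nu L\to L$ be the normal bundle. By Lemma \ref{lem:reach} there is $\varepsilon>0$, such that $L$
has reach $\geq2\varepsilon$ everywhere. Hence
\[
\exp\colon\{v\in E\mid |v|<\varepsilon\}\to U=\{q\in M\mid d(q,L)<\varepsilon\}
\]
is a diffeomorphism, and $U$ is a union of leaves. In the language of \cite{BLM}, this is the tubular neighbourhood
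of the Euler-like vector field $\frac12\nabla d(\cdot,L)^2$. Its flow permutes the leaves, which is Molino's
homothety lemma.

\begin{lemma}\label{lem:homothety}
Let $v,w\in E$ have length $<\varepsilon$, and let $\exp v$ and $\exp w$ lie in the same leaf. Then $|v|=|w|$, and
$\exp(sv)$ and $\exp(sw)$ lie in the same leaf whenever $s>0$ and $s|v|<\varepsilon$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:equi} gives $|v|=|w|=r$, and we may assume $r>0$. The leaf $L_s$ through $\exp(sv)$ has distance $sr$
from $L$, and contains a point $z$ with $d(\exp w,z)\leq|1-s|r$. So the shortest broken geodesic from $L$ through
the points $\exp w$ and $z$, taken in the order of their distance to $L$, minimizes the distance from its endpoint
to $L$. It is therefore an unbroken normal geodesic, and $z=\exp(sw)$.
\end{proof}

Consequently, the preimages of the leaves in $U$ extend to a partition $\E$ of $E$, whose members are permuted by
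the positive scalars. Each $N\in\E$ is a closed smooth submanifold contained in a sphere bundle. Its fibres
$N_x=N\cap E_x$ are compact, and they are non-empty by Lemma \ref{lem:equi}.

Below we use Fermi coordinates $(x,u)$, given by a chart of $L$ and an orthonormal frame of $E$. At the points
$(x,0)$, the metric of $M$ is the orthogonal sum of the metrics of $L$ and $E_x$. The Euclidean distance in a fibre
is denoted by $\dist$.

\begin{lemma}\label{lem:delta}
Let $N,N'\in\E$. The number $\delta(N,N')=\dist(v,N'_x)$ does not depend on $x\in L$ or $v\in N_x$.
\end{lemma}

\begin{proof}
Let $D(s)$ be the distance between the leaves $\exp(sN)$ and $\exp(sN')$, for small $s>0$. It suffices to show that
$D(s)/s\to\dist(v,N'_x)$ as $s\to0$. Clearly $\limsup D(s)/s\leq|v-w|$ for every $w\in N'_x$.

By Lemma \ref{lem:equi}, there are points $(x_s,w_s)\in N'$, such that $D(s)$ is the distance in $M$ from $(x,sv)$
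to $(x_s,sw_s)$. Since $D(s)=O(s)$, we have $x_s\to x$ and $D(s)\geq(1-o(1))\,s|v-w_s|$. All limit points of $w_s$
lie in $N'_x$, because $N'$ is closed. Hence $\liminf D(s)/s\geq\dist(v,N'_x)$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $v\in N_x$ and $x_j\to x$. Then there are $v_j\in N_{x_j}$ with $v_j\to v$.
\end{lemma}

\begin{proof}
We may assume $|v|<\varepsilon$. Choose $u_j\in E_{x_j}$ with $u_j\to v$, let $N^j\in\E$ contain $u_j$, and pick
$w_j\in N^j_x$. The distance between the leaves $\exp N^j$ and $\exp N$ tends to zero, so all limit points of $w_j$
lie in $N_x$. Lemma \ref{lem:delta} gives $\dist(u_j,N_{x_j})=\dist(w_j,N_x)\to0$.
\end{proof}

\begin{proposition}\label{prop:bundle}
For every $N\in\E$, the map $\pi\colon N\to L$ is a smooth fibre bundle with compact fibres.
\end{proposition}

\begin{proof}
The map is proper and surjective, so by Ehresmann's theorem we only have to show that it is a submersion. We may
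assume that $\ell=\dim L>0$ and that $N$ is not the zero section. Put $L_s=\exp(sN)$.

By Sard's theorem there is a regular value $x_1$. Magnify Fermi coordinates centred at $(x_1,0)$, and also all
lengths, by the factor $1/s$. As $s\to0$, the metric converges smoothly on compact sets to a Euclidean metric. The
leaf $L_s$ becomes $\{(x,u)\mid(x_1+sx,u)\in N\}$, which converges smoothly on compact sets to the submanifold
$\R^\ell\times N_{x_1}$. Hence there is $c>0$, such that for all small $s$ the leaf $L_s$ has reach $\geq cs$ at
some point. By Lemma \ref{lem:reach}, it has reach $\geq cs$ everywhere.

Suppose that $d\pi(T_vN)$ is orthogonal to a unit vector $a\in T_xL$, for some $v\in N_x$. Then the covector
$\pi^*\langle a,\cdot\rangle$ annihilates the tangent space of $L_s$ at $(x,sv)$. So $L_s$ has unit normal vectors
$\xi_s$ at $(x,sv)$ with $\xi_s\to a$. The point $z_s=\exp(cs\,\xi_s)$ has distance $cs$ from $L_s$, and its
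coordinates are $(x_s,sv+o(s))$ with $x_s\to x$. By Lemma \ref{lem:cont}, $L_s$ also contains a point of the form
$(x_s,sv+o(s))$. Thus $d(z_s,L_s)=o(s)$, a contradiction.
\end{proof}

\subsection{Slices and their leaf spaces}

\begin{definition}
A \emph{conical system} $(V,\G)$ is a closed transnormal system $\G$ on a Euclidean vector space $V$, such that
$\{0\}$ is a leaf. This leaf is the \emph{vertex} of $V/\G$. Two conical systems are \emph{congruent}, if a linear
isometry carries one to the other.
\end{definition}

By Lemma \ref{lem:delta}, the sets $N_x$ are the fibres of a submetry $E_x\to(\E,\delta)$. They are smooth manifolds
by Proposition \ref{prop:bundle}, so this submetry is transnormal. Hence their connected components form a conical
system $\F_x$ on $E_x$, which we call the \emph{slice} of $\F$ at $x$.

Let $P\subseteq L$ be an open set diffeomorphic to a ball. Over $P$ all the bundles $N$ are trivial. Let $X$ be the
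set of connected components of the manifolds $N\cap\pi^{-1}(P)$, for $N\in\E$. Every $C\in X$ is a smooth bundle over
$P$ with compact connected fibres $C_x$. So for each $x\in P$ we have a bijection
\[
\mu_x\colon X\ni C\mapsto C_x\in E_x/\F_x.
\]

\begin{proposition}\label{prop:isometry}
For $C,C'\in X$, the function $h(x)=\dist(C_x,C'_x)$ is constant on $P$. Hence $X$ carries a metric for which all
$\mu_x$ are isometries.
\end{proposition}

\begin{proof}
The function $h$ is continuous. It suffices to show that every $x\in P$ is a local maximum, since then the set where
$h$ attains its minimum along a compact path is open and closed in that path.

Fix $x$. For a component $D$ of $N\cap\pi^{-1}(P)$, choose $r_D>0$ such that the other components of $N_x$ have
distance $>3r_D$ from $D_x$. Take a shortest segment from $C_x$ to $C'_x$. By compactness, we can subdivide it at
points $v_i\in D^i_x\subseteq N^i_x$, such that
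\[
|v_i-v_{i+1}|<\max(r_{D^i},r_{D^{i+1}})
\]
for all $i$. Say that the maximum is $r=r_{D^i}$. Then $v_{i+1}$ has distance $<r$ from $D^i_x$, and distance $>2r$
from the other components of $N^i_x$. For $y$ near $x$, the same holds in $E_y$ for some point of $D^{i+1}_y$. By
Lemma \ref{lem:delta},
\[
\dist(D^i_y,D^{i+1}_y)=\delta(N^i,N^{i+1})\leq|v_i-v_{i+1}|.
\]
The triangle inequality in $E_y/\F_y$ now gives $h(y)\leq h(x)$.
\end{proof}

\section{Normal Forms of Transnormal Systems}\label{sec:normal}

We keep the notation of the last section. The slices over $P$ all have the same leaf space $X$, and the question is
whether this identification comes from linear maps.

\begin{definition}
Two points $x,y\in P$ are \emph{equivalent}, if there is a linear isometry $g\colon E_x\to E_y$ with $g(C_x)=C_y$
for all $C\in X$.
\end{definition}

This is more than the congruence of $\F_x$ and $\F_y$, since the induced map of leaf spaces has to be
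$\mu_y\circ\mu_x^{-1}$. On the other hand, no regularity of $g$ in $x$ and $y$ is required.

\begin{lemma}\label{lem:closed}
The equivalence classes are closed in $P$. So is the set of all $x$, for which $\F_x$ is congruent to a given conical
system.
\end{lemma}

\begin{proof}
In an orthonormal trivialization, each $C_x$ depends continuously on $x$ in the Hausdorff distance. The first claim
follows from the compactness of the orthogonal group. By Lemma \ref{lem:equi}, the Hausdorff distance between two
leaves of a slice is equal to their distance. So the leaf of $\F_x$ through $v$ is continuous in $(x,v)$, and a limit
of congruences is a congruence.
\end{proof}

\begin{theorem}[Normal form]\label{thm:normal}
For $p\in P$ the following are equivalent.
\begin{enumerate}
\item $\F$ is smooth at $p$.
\item Some neighbourhood of $p$ in $P$ meets only countably many equivalence classes.
\item Over some neighbourhood $P'$ of $p$ there is a smooth orthonormal trivialization $E|_{P'}\cong P'\times E_p$,
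in which $C|_{P'}=P'\times C_p$ for all $C\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $\varphi_t$ be the flow of a compactly supported vector field tangent to the leaves. It
preserves each leaf. The induced map on $E$ is
\[
v\mapsto\lim_{s\to0}\tfrac1s\exp^{-1}\varphi_t(\exp(sv)).
\]
It is fibrewise linear and preserves each of the closed sets $N\in\E$, so it is fibrewise isometric. By continuity
in $t$, it maps $C_x$ onto $C_{\varphi_t(x)}$ as long as the trajectory stays in $P$. By (1), compositions of such
flows take $p$ to all nearby points of $L$, which are therefore equivalent to $p$.

(2)$\Rightarrow$(3). Sierpi\'nski's theorem \cite{Sier} says that $[0,1]$ is not the union of countably many, and at
least two, disjoint non-empty closed sets. We apply it to paths starting at $p$, using Lemma \ref{lem:closed}. It
follows that all points near $p$ are equivalent to $p$.

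It remains to choose the isometries smoothly. Identify the fibres near $p$ with $V=E_p$ by a smooth orthonormal
frame. For $C\in X$ and $j\geq0$, consider the moment
\[
m_{C,j}(x)=\int_{C_x}v^{\otimes j}\,d\mathrm{vol}(v)\in V^{\otimes j},
\]
which is smooth in $x$ by Proposition \ref{prop:bundle}. A compactly supported measure is determined by its moments.
So the common stabilizer of all $m_{C,j}(p)$ in $O(V)$ is
\[
K=\{g\in O(V)\mid g(C_p)=C_p\text{ for all }C\in X\}.
\]
Descending chains of closed subgroups of $O(V)$ terminate. Hence there is a finite collection $m$ of moments, such
that $m(p)$ has stabilizer $K$.

For $x$ near $p$, let $g_x$ be an isometry which realizes the equivalence of $p$ and $x$. Then $m(x)=g_xm(p)$. Thus
the smooth map $m$ takes values in the orbit $O(V)m(p)\cong O(V)/K$, which is an embedded submanifold. A local
section of $O(V)\to O(V)/K$ gives a smooth map $x\mapsto g(x)\in O(V)$ with $m(x)=g(x)m(p)$. Then
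$g_x^{-1}g(x)\in K$, so $g(x)(C_p)=C_x$ for all $C$.

(3)$\Rightarrow$(1). The vector fields of the factor $P'$ are tangent to all leaves. Transport them by $\exp$ and
multiply them by a bump function.
\end{proof}

\section{Splitting Theorems}\label{sec:split}

In order to use Theorem \ref{thm:normal} we have to count equivalence classes. Two things can vary along the leaf:
the congruence class of the slice, and the identification of its leaf space with $X$. We control both for a large
class of slices, and afterwards show that one slice often determines all the others.

\subsection{Standard slices}

A conical system is \emph{homogeneous}, if its leaves are the orbits of a closed connected subgroup of $O(V)$. The
\emph{product} of two conical systems is the partition of the orthogonal sum into products of leaves.

A third construction is due to Radeschi \cite{Rad14}. Let $P_0,\dots,P_m$ be a \emph{Clifford system} on $\R^{2l}$,
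i.e.\ pairwise anticommuting symmetric involutions. Assume $l\geq m+2$ or $l=m\geq2$, and put
\[
\kappa(v)=(\langle P_0v,v\rangle,\dots,\langle P_mv,v\rangle)\in\R^{m+1}.
\]
On the unit sphere, $v\mapsto(\kappa(v),\sqrt{1-|\kappa(v)|^2})$ is a submetry with connected fibres. Its image is
the hemisphere $S^{m+1}_+$ if $l\geq m+2$, and the equator $S^m$ if $l=m$, in both cases with the metric of curvature
$4$. Given a conical system $\G_0$ on $\R^{m+1}$, the \emph{composed system} on $\R^{2l}$ consists of the non-empty
sets $\{v\mid |v|=r,\ \kappa(v)\in L_0\}$, with $r\geq0$ and $L_0\in\G_0$.

\begin{definition}
The \emph{standard} conical systems form the smallest class which contains the homogeneous ones and is closed under
congruence, products and composition with Clifford systems.
\end{definition}

Let $\Iso_o(V/\G)$ be the group of isometries of the leaf space which fix the vertex. It is the isometry group of
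the leaf space of the unit sphere, and hence a compact Lie group \cite{FY}. Let $\Aut(V,\G)\subseteq O(V)$ be the
group of self-congruences.

\begin{proposition}\label{prop:standard}
Up to congruence there are only countably many standard systems. For each of them, the image of $\Aut(V,\G)$ has
finite index in $\Iso_o(V/\G)$.
\end{proposition}

\begin{proof}
We follow the inductive definition.

\emph{Homogeneous systems.} A compact Lie group has only countably many conjugacy classes of closed subgroups. For
an orthogonal representation $V$ of a compact group $G$, Mendes \cite{Mendes} proved that every element of the
identity component of the isometry group of $V/G$ lifts to an equivariant isometry of $V$. If the element fixes the
vertex, then the lift is linear. So the image of $\Aut(V,\G)$ contains the identity component of $\Iso_o(V/\G)$.

\emph{Products.} Only the index has to be checked. Suppose that $e\neq0$ is a point leaf of a conical system
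$(V,\G)$. The distances to $0$ and to $e$ are constant on the leaves, hence so is $\langle e,\cdot\rangle$. By Lemma
\ref{lem:homothety}, the homotheties centred at $0$ and at $e$ permute the leaves, and they generate all
translations along $e$. So $\R e$ splits off. Repeating this, we write $(V,\G)$ as the product of a space $V^0$ of
point leaves and a system $(V',\G')$ whose only point leaf is $0$.

The space $V'/\G'$ has no Euclidean factor. Otherwise two leaves in the unit sphere would have distance $2$, which
forces them to be antipodal points. Self-congruences of $(V,\G)$ preserve $V^0$ and $V'$. So if the finite index
property holds for $(V,\G)$, then it holds for $(V',\G')$.

We now use the theorem of Foertsch and Lytchak \cite{FL}: a finite-dimensional geodesic metric space is uniquely the
product of a Euclidean space and finitely many irreducible non-Euclidean factors, and isometries preserve this
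decomposition up to a permutation of the latter. The leaf space of the product of $(V_1,\G_1)$ and $(V_2,\G_2)$ is
$(V_1^0\oplus V_2^0)\times V_1'/\G_1'\times V_2'/\G_2'$. Hence
\[
O(V_1^0\oplus V_2^0)\times\Iso_o(V'_1/\G'_1)\times\Iso_o(V'_2/\G'_2)
\]
has finite index in its group $\Iso_o$, and a subgroup of finite index of this product lifts.

\emph{Composed systems.} For a unit vector $a\in\R^{m+1}$, the map $P_a=\sum a_iP_i$ is orthogonal and satisfies
$\kappa(P_av)=2\langle a,\kappa(v)\rangle a-\kappa(v)$. So every element of $SO(m+1)$ is induced by an isometry of
$\R^{2l}$. In particular, a Clifford system and a congruence class of $\G_0$ give at most two congruence classes of
composed systems. In each dimension there are only finitely many Clifford systems up to isometry, so the
countability is preserved.

Put $X_0=\R^{m+1}/\G_0$. Up to the factor $\frac12$, the leaf space of the unit sphere of $\R^{2l}$ is the link of
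the cone $X_0\times[0,\infty)$ if $l\geq m+2$, and the link of $X_0$ if $l=m$. By \cite{FL} again, $\Iso_o(X_0)$ has
finite index in its isometry group. By induction, a subgroup of finite index of $\Iso_o(X_0)$ is induced by elements
of $SO(m+1)\cap\Aut(\R^{m+1},\G_0)$, and these lift to $\R^{2l}$.
\end{proof}

\begin{theorem}[Splitting theorem I]\label{thm:splitI}
Let $\F$ be a closed transnormal system on a complete Riemannian manifold, and let $p$ be a point of a leaf $L$.
Assume that the slices $\F_x$ are standard for all $x\in L$ near $p$. Then $\F$ is smooth at $p$.

More precisely, a neighbourhood of $p$ is diffeomorphic to $P'\times B$, where $P'$ is a ball in $L$ and $B$ is a
ball around $0$ in $\nu_pL$, in such a way that the connected components of the leaves in this neighbourhood are the
products of $P'$ with the leaves of $\F_p$ in $B$.
\end{theorem}

\begin{proof}
Choose the ball $P$ so small that all slices over it are standard. Fix a standard system $(V,\G)$. For each $x\in P$
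whose slice is congruent to it, choose a congruence $g_x\colon E_x\to V$. Together with $\mu_x$, it induces an
isometry $\iota_x\colon X\to V/\G$ which maps the zero section to the vertex, by Proposition \ref{prop:isometry}.

If $\iota_y\circ\iota_x^{-1}$ is induced by $g\in\Aut(V,\G)$, then $g_y^{-1}gg_x$ maps each $C_x$ onto $C_y$, so $x$
and $y$ are equivalent. By the finite index property, the points under consideration fall into finitely many
equivalence classes. There are only countably many choices of $(V,\G)$, so $P$ has only countably many equivalence
classes. Now Theorem \ref{thm:normal} applies.
\end{proof}

Following the terminology for singular Riemannian foliations, we call $\F$ \emph{orbit-like}, if all its slices are
homogeneous.

\begin{corollary}
Every orbit-like closed transnormal system on a complete Riemannian manifold is a singular Riemannian foliation.
\end{corollary}

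\subsection{A single homogeneous slice}

In Theorem \ref{thm:splitI} the hypothesis concerns all nearby slices. We now show that for most representations it
propagates from one point.

\begin{definition}
Let $G\subseteq O(V)$ be a closed connected subgroup, $k=\dim G$ and $n=\dim V$. Let $\rho=(\rho_1,\dots,\rho_r)$ be
homogeneous generators of $\R[V]^G$. We call $(V,G)$ \emph{large}, if outside of a subvariety of $V_\C$ of codimension
at least $3$ we have $\dim\mathfrak g_\C z=k$ and $\operatorname{rank}d\rho(z)=n-k$.
\end{definition}

\begin{example}
The sum of at least $m+2$ copies of the standard representation of $SO(m)$ is large, since both conditions hold at
the matrices of rank $m$. More generally, $(V,G)$ is large if $V_\C$ is $3$-large in the sense of Schwarz. For a fixed
semisimple $G$, this is the case for all but finitely many of the modules whose irreducible summands have finite
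kernel, see \cite{HSS}.
\end{example}

We need the averaging theorem of Lytchak and Radeschi \cite{LR}, in the version for submetries due to Mendes and
Radeschi \cite{MR}, which does not assume smoothness in our sense. A function is called \emph{basic}, if it is
constant on the leaves. The theorem says that for every conical system, the orthogonal projection of $L^2$ of the
unit sphere onto the basic functions maps homogeneous polynomials to homogeneous polynomials of the same degree.

\begin{theorem}[Splitting theorem II]\label{thm:splitII}
Let $\F$ be a closed transnormal system on a complete Riemannian manifold, and let $L$ be a leaf. Assume that at one
point $p\in L$ the slice is the orbit decomposition of a large representation. Then all slices along $L$ are
congruent to it, and the conclusion of Theorem \ref{thm:splitI} holds at every point of $L$.
\end{theorem}

\begin{proof}
We claim that $\F_x$ is homogeneous for all $x\in L$ near $p$. Granting this, Theorem \ref{thm:splitI} shows that the
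points of $L$ whose slice is congruent to $\F_p$ form an open set. This set is closed by Lemma \ref{lem:closed}, and
the theorem follows.

Identify the fibres near $p$ with $V=E_p$, and let $G,k,n,\rho$ be as in the definition. The dimension of $C_x$ does
not depend on $x$. If $k=0$, all slices consist of points. So let $k>0$, which implies $n\geq3$. The orbits of
dimension $k$ form an open dense subset of $V$, and the projections $E_x\to X$ are continuous and open. Hence for each
$x$, the $k$-dimensional leaves of $\F_x$ fill an open dense subset of $V$.

First we deform $\rho$. Each $\rho_i$ defines a function on $X$, which is Lipschitz on bounded sets. Let $f_{i,x}$ be
its pull-back to $E_x$. These functions are basic for $\F_x$, and on bounded sets they are Lipschitz uniformly in
$x$. Since $C_x\to C_p$ for all $C\in X$, we get $f_{i,x}\to\rho_i$ uniformly on the unit sphere as $x\to p$. Let
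$\rho_i^x$ be the orthogonal projection of $\rho_i$ onto the basic functions of $\F_x$. It is a homogeneous
polynomial of the same degree as $\rho_i$, and
\[
\|\rho^x_i-\rho_i\|_{L^2}\leq\|f_{i,x}-\rho_i\|_{L^2}\to0.
\]
The map $\rho^x=(\rho_1^x,\dots,\rho_r^x)$ is constant on the leaves of $\F_x$. So $d\rho^x$ has rank $\leq n-k$ on
an open subset of $V$, and hence on all of $V_\C$.

Next we produce linear vector fields. The set where the conditions of largeness fail is an algebraic cone of
codimension at least $3$. So there is a three-dimensional subspace $\Lambda\subseteq V_\C$ which meets it only in
$0$. By Lemma \ref{lem:appendix}, for $x$ near $p$ there are $k$ complex linear vector fields which annihilate
$\rho^x$ and are independent at a general point. The equations for such fields are real. Therefore
\[
\mathfrak a=\{A\in\mathfrak{gl}(V)\mid d\rho^x(v)(Av)=0\text{ for all }v\in V\}
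\]
satisfies $\dim\mathfrak av\geq k$ for general $v\in V$. Also, $d\rho^x$ has generic rank $n-k$ for $x$ near $p$. We
obtain an open dense set $\Omega\subseteq V$, at whose points $v$ the spaces $\mathfrak av$ and $\ker d\rho^x(v)$ and
the tangent space of the leaf all coincide and have dimension $k$.

The leaves lie in spheres, so $\langle Av,v\rangle=0$ on $\Omega$, and $\mathfrak a$ consists of skew-symmetric maps.
Thus $\mathfrak a$ is the Lie algebra of the identity component $G_x$ of the compact group
$\{g\in O(V)\mid\rho^x\circ g=\rho^x\}$. Let $v\in\Omega$. Along the compact $k$-dimensional orbit $G_xv$ the rank of
$d\rho^x$ takes its maximal value $n-k$, so this orbit is a connected component of a level set of $\rho^x$. It
contains the leaf through $v$, which is compact and of the same dimension, so the two are equal.

Finally, both the orbit and the leaf through $v$ depend continuously on $v\in V$ in the Hausdorff distance. They
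agree on the dense set $\Omega$, and hence everywhere.
\end{proof}

\begin{remark}\label{rem:missing}
The proof of Theorem \ref{thm:splitI} uses only the two properties in Proposition \ref{prop:standard}. So the
question of \cite{LW} has a positive answer for smooth leaves in general, if there are only countably many conical
systems up to congruence, and if for each of them the identity component of $\Iso_o(V/\G)$ lifts to $O(V)$. We do not
know whether either statement is true.
\end{remark}

\section{Application: Leaves of Small Dimension}\label{sec:app}

The splitting theorems allow us to apply classification results for singular Riemannian foliations of spheres to
transnormal systems, by induction on the dimension. We carry this out for Radeschi's theorem \cite{Rad12}: a singular
Riemannian foliation of a round sphere with leaves of dimension at most three is given by the orbits of an isometric
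group action. Here no assumption on the slices is needed.

\begin{theorem}
Let $\F$ be a closed transnormal system on a complete Riemannian manifold $M$, and let $k$ be the maximal dimension
of its leaves.
\begin{enumerate}
\item If $k\leq4$, then $\F$ is a singular Riemannian foliation.
\item For arbitrary $k$, the system $\F$ is smooth along every leaf of dimension at least $k-3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) by induction on $\dim M$. Smoothness is trivial at a leaf which is a point. Let $L$ be a leaf of
positive dimension and $x\in L$. By Proposition \ref{prop:bundle}, the leaves of $\F_x$ have dimension at most
$k-\dim L\leq3$. If $\dim E_x\leq1$, they are points. Otherwise $\F_x$ restricts to a closed transnormal system on the
unit sphere of $E_x$, whose dimension is smaller than that of $M$. By induction this is a singular Riemannian
foliation, so by \cite{Rad12} its leaves are the orbits of a connected group of isometries. Since the leaves are
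closed, we may replace this group by its closure. Hence all slices along $L$ are homogeneous, and Theorem
\ref{thm:splitI} applies.

In the situation of (2), the leaves of the slices again have dimension at most $3$. The same argument works, with
(1) in place of the induction hypothesis.
\end{proof}

\appendix
\section{Extension of linear vector fields from a plane}

The following lemma is an elementary relative of the stability theorem of Cukierman and Pereira \cite{CP} for
foliations with split tangent sheaf, where the same condition of codimension three appears. We fix degrees
$d_1,\dots,d_r\geq1$. Let $S$ be the variety of all tuples $\rho$ of homogeneous polynomials of these degrees on
$\C^n$, such that $d\rho$ has rank $\leq n-k$ everywhere.

\begin{lemma}\label{lem:appendix}
Let $\rho^0\in S$ and let $\Lambda\subseteq\C^n$ be a subspace of dimension three. Assume that there are $k$ linear
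vector fields which form a basis of $\ker d\rho^0$ at every point of $\Lambda\setminus\{0\}$. Then for every
$\rho\in S$ near $\rho^0$ there are $k$ linear vector fields on $\C^n$, which annihilate $\rho$ and are independent
at every point of $\Lambda\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\Pi=\mathbb P(\Lambda)\cong\mathbb P^2$. For $\rho\in S$ near $\rho^0$, the map
$d\rho\colon\OO(1)^n\to\bigoplus_i\OO(d_i)$ has constant rank $n-k$ in a neighbourhood of $\Pi$ in $\mathbb P^{n-1}$.
So its kernel $\T_\rho$ is a vector bundle of rank $k$ there, and it depends algebraically on $\rho$. By assumption,
$\T_{\rho^0}|_\Pi$ is trivial. Since $H^1(\Pi,\OO)=0$, cohomology and base change show that a global frame extends to
nearby parameters. Thus $\T_\rho|_\Pi$ is trivial for all $\rho$ near $\rho^0$.

Let $I$ be the ideal sheaf of $\Pi$. Then $I^j/I^{j+1}$ is a sum of copies of $\OO_\Pi(-j)$. Line bundles on
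$\mathbb P^2$ have no first cohomology, so
\[
H^1(\Pi,\T_\rho\otimes I^j/I^{j+1})=0\qquad\text{for all }j.
\]
Hence each member of a frame of $\T_\rho|_\Pi$ extends to a compatible sequence of sections $\sigma_j$ of
$\T_\rho\otimes\OO/I^j$, for $j\geq1$.

Regard $\sigma_j$ as a section of $\OO(1)^n\otimes\OO/I^j$. The restriction
$H^0(\mathbb P^{n-1},\OO(1))\to H^0(\OO(1)\otimes\OO/I^2)$ is bijective, and $H^0(\OO(1)\otimes I^j/I^{j+1})=0$ for
$j\geq2$. So all $\sigma_j$ are restrictions of one linear vector field $z\mapsto Az$. The polynomials $d\rho(z)(Az)$
vanish to infinite order along $\Pi$, and therefore identically.
\end{proof}

\end{document}
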